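\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant
\numberwithin{equation}{section}

\begin{document}

\title[Asymptotic Courant bounds for the boundary nodal count]{Asymptotic Courant bounds for the boundary nodal count of Steklov eigenfunctions on random Euclidean domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We perturb an arbitrary analytic domain in $\R^n$, $n\geq3$, by a random series of Gevrey class. We prove that, almost surely, the boundary trace of the $k$-th Steklov eigenfunction has at most $Ck$ nodal domains for all large $k$, with a constant that does not depend on the domain. We also prove that the bound $(1+o(1))k$ conjectured by Hassannezhad and Sher holds on a $C^\infty$-dense set of strictly convex domains in $\R^3$. Thus the Courant-type bound, which is known to fail for any prescribed number of low eigenfunctions, is almost surely restored at high frequency.
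\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $\Omega\subset\R^n$ be a smooth domain, always assumed bounded and connected. Given a function $\phi$ on $\partial\Omega$, let $u$ be the harmonic function in $\Omega$ with trace $\phi$ and put $\D\phi=\partial_\nu u$. This defines the Dirichlet-to-Neumann map, a self-adjoint elliptic pseudodifferential operator of first order. Its eigenvalues
$$
0=\si_0<\si_1\leq\si_2\leq\cdots\nearrow+\infty
$$
are the Steklov eigenvalues of $\Omega$. We write $\phi_k$ for corresponding real orthonormal eigenfunctions, whose harmonic extensions $u_k$ are the Steklov eigenfunctions. Background can be found in the surveys \cite{GP,CGGS}.

Courant's argument shows that $u_k$ has at most $k+1$ nodal domains in $\Omega$ \cite{KS}. Since $\D$ is nonlocal, it says nothing about the number $\#\phi_k$ of components of $\partial\Omega\setminus\phi_k^{-1}(0)$. In the plane this number is controlled by topology. For $n\geq3$, the problem of bounding it is \cite[Open problem 9]{GP} and \cite[Open question 10.14]{CGGS}.

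Enciso, Pistoia and Provenzano proved that no bound can be uniform. Any prescribed number of low eigenfunctions can have arbitrarily many boundary nodal domains, both for Riemannian metrics \cite{EPP1} and for Euclidean domains homeomorphic to a ball \cite{EPP2}. As is pointed out in \cite{EPP1}, such examples leave open whether $\#\phi_k=O(k)$ on a given domain. Hassannezhad and Sher \cite[Conjecture 1.4]{HS} conjectured that in fact
\begin{equation}\label{conj}
\limsup_{k\to\infty}\frac{\#\phi_k}{k}\leq1,
\end{equation}
and observed that this holds for balls and cylinders. The general result in this direction is the coarse Courant theorem of Buhovsky, Payette, I.~Polterovich, L.~Polterovich, Shelukhin and Stojisavljevi\'c \cite{BPPPSS}, which goes back to \cite{PS}. It counts only the nodal domains on which $|\phi_k|$ exceeds a given threshold. As far as we know, no upper bound for the full count has been proved for $n\geq3$ outside examples in which the variables separate.

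We prove such a bound for almost every domain, in the following sense. Fix a domain $\Omega$ with real-analytic boundary $\Si$ and outer unit normal $\nu$, and denote its Dirichlet-to-Neumann eigenfunctions and eigenvalues by $\psi_j$ and $\lambda_j$. If $\|f\|_{C^1(\Si)}$ is small, the map
$$
\iota_f(y)=y+f(y)\nu(y),\qquad y\in\Si,
$$
parametrises the boundary of a domain $\Omega_f$. Let $0<\alpha<1$ and $0<b\leq1$, let $U_j$ be independent random variables uniformly distributed on $[-1,1]$, and set
\begin{equation}\label{series}
f=f_0+\eta\sum_{j\geq0}U_je^{-\lambda_j^\alpha}\psi_j,\qquad\text{where}\quad\int_\Si f_0\psi_j=O(e^{-b\lambda_j^\alpha}).
\end{equation}
The function $f_0$ is deterministic. It may be zero, and for a suitable $b$ it may be any function in the Gevrey class of order $1/\alpha$. The freedom to translate by $f_0$ is in the spirit of the notion of prevalence \cite{HSY}. For the ball, \eqref{series} is a random series of spherical harmonics.

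\begin{theorem}\label{T1}
Let $n\geq3$. There is a constant $K_0=K_0(n,\alpha,b)$ with the following property. Let $\Omega\subset\R^n$ be any domain with analytic boundary, and let $f$ be given by \eqref{series}, with $\|f_0\|_{C^1}$ and $\eta>0$ small enough. Then, almost surely, on the smooth domain $\Omega_f$ the eigenvalue $\si_k$ is simple and $0$ is a regular value of $\phi_k$ for all large $k$, and
$$
\limsup_{k\to\infty}\frac{\#\phi_k}{k}\leq K_0,\qquad
\limsup_{k\to\infty}\frac{\mathcal H^{n-2}(\phi_k^{-1}(0))}{\si_k\,|\partial\Omega_f|}\leq K_0.
$$
\end{theorem}

The bounds hold along the whole sequence of eigenfunctions, with no assumption on the topology of $\Omega$ or on the geodesic flow of its boundary. Taking $f_0=0$ and $\alpha=\frac12$, we see that $\#\phi_k\leq C_nk$ for all large $k$ on a $C^\infty$-dense set of domains. The examples in \cite{EPP2} rest on strict sign conditions, which survive small perturbations, so the meaning of ``large'' must depend on the domain. The second inequality is the upper bound asked for in \cite[Open problem 11]{GP}. It was proved for analytic boundaries by Zelditch \cite{Zel}, while its analogue for the Laplacian fails for some smooth metrics \cite{OA}.

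On convex domains we can confine the roughness of the perturbation to a set of measure zero, and this gives the conjectured constant in dimension three. Strictly convex means that the principal curvatures are positive.

\begin{theorem}\label{T2}
Let $n\geq3$. Every smooth strictly convex domain in $\R^n$ is a $C^\infty$ limit of smooth strictly convex domains for which $\si_k$ is simple for all large $k$ and
$$
\limsup_{k\to\infty}\frac{\#\phi_k}{k}\leq\frac{(n-1)!}{2}.
$$
In particular, \eqref{conj} holds on a dense set of strictly convex domains in $\R^3$.
\end{theorem}

{\bf Sketch of the proof.} Write $\phi=\phi_k$, $\si=\si_k$ and $L\approx\si^\alpha$. In coordinate cubes, $\phi$ differs from a trigonometric polynomial of frequency $O(\si)$ by at most $e^{-KL}$, for any prescribed $K$. So algebraic geometry bounds by $O(k)$ the number of nodal domains of depth at least $e^{-KL}$. The main point is to show that, almost surely, there are no others.

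Suppose that $\phi$ and $\nabla\phi$ nearly vanish at $x$. By Hadamard's formula, the variation of $\phi(x)$ under a deformation of the boundary is governed by a bilinear expression $Q(\phi,G)$, where $G$ is the Green function of $\D-\si$ with pole $x$. A maximum principle shows that $Q(\phi,G)$ can be small only if the product $\phi G$ is small. We therefore need a place where $\phi$ and $G$ are both large. Unique continuation gives only lower bounds of size $e^{-C\si}$, which are useless here. Instead we use the nonlocality of $\D$: its kernel is strictly negative off the diagonal, and this gives $G$ a tail of size $\si^{-2}$ all over the boundary. The tail could be cancelled by eigenfunctions whose eigenvalues are very close to $\si$. A level repulsion estimate shows that, almost surely, all of these are large on one small ball on which $\phi$ is large too. Hence some coefficient of the random series moves $\phi(x)$ at speed at least $e^{-KL}$, and a quantitative Sard lemma shows that nearly singular zeros are very improbable.

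{\bf Earlier ideas.} Counting by polynomial approximation and the quantitative Sard lemma are due to Yomdin \cite{Yom}; see also \cite{DF,BPPPSS}. The link between Courant's theorem and the classical bounds for real algebraic curves goes back to Arnold \cite{Arn}. Gevrey estimates were applied to nodal sets by Hezari \cite{Hez}. Our non-degeneracy estimate is a quantitative counterpart of the genericity theorems of Uhlenbeck \cite{Uhl} and, for Steklov eigenvalues, of Wang \cite{Wang}. The repulsion estimate plays the role of the level spacing bounds for random Schr\"odinger operators \cite{Min,DE}.

Theorem \ref{T1} is proved in Section \ref{sec:1} and Theorem \ref{T2} in Section \ref{sec:2}. Appendix \ref{app} states the known results that we use.

\section{Proof of Theorem \ref{T1}}\label{sec:1}

{\bf Step 1. Setting and notation.} Put $d=n-1$ and $s=1/\alpha$, and fix $s'\in(1,s)$. The Gevrey class $G^{s'}$ is defined by the local bounds $|\partial^\beta F|\leq C^{|\beta|+1}|\beta|!^{s'}$. It contains cutoff functions, and we take our cutoffs in it unless we say otherwise.

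We treat at the same time the series that will give Theorem \ref{T2}. Write
$$
f=f_0+\sum_iX_ih_i,\qquad X_i\ \text{independent and uniform on }[-a_i,a_i],\quad a_i=\eta e^{-\mu_i^\alpha},
$$
in one of the following two cases.
\begin{itemize}
\item[(A)] This is \eqref{series}: $h_j=\psi_j$ and $\mu_j=\lambda_j$. We set $\chi_p\equiv1$ for all $p\geq1$.
\item[(B)] $\Omega$ is strictly convex, $f_0=0$ and $b=1$. The indices are the pairs $i=(p,j)$ of integers with $p\geq1$ and $\lambda_j\leq p$, and $h_i=\chi_p\psi_j$, $\mu_i=p$. Here
$$
\chi_p(y)=\chi\Big(\log(p+1)\prod_{l=1}^n\sin\frac{\pi y_l}{4r_0}\Big),
$$
where $\chi$ is a cutoff equal to $1$ on $[-1,1]$, and $r_0>0$ is fixed in Section \ref{sec:2}.
\end{itemize}
In both cases there are at most $Cp^C$ indices with $\mu_i\leq p$, and the corresponding $h_i$ include all the functions $\chi_p\psi_j$ with $\lambda_j\leq p$. The possible functions $f$ form a compact subset of $C^\infty(\Si)$. The smallness assumptions serve to make every $\iota_f$ a $2$-bi-Lipschitz embedding whose normal $\nu_f$ satisfies $\nu\cdot\nu_f\geq\frac12$.

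We identify $\partial\Omega_f$ with $\Si$ through $\iota_f$. The symbols $\D$, $\nabla$, $\Delta$, the mean curvature $H$ (the sum of the principal curvatures), the area element $dS_f$, the $L^2$ product $\langle\cdot,\cdot\rangle$ and the norms $\|F\|_q=\|(1-\Delta)^{q/2}F\|_{L^2}$ refer to $\partial\Omega_f$. By $B(y,r)$ we mean the intersection of $\Si$ with a Euclidean ball. We write
$$
\si=\si_k(\Omega_f),\qquad\phi=\phi_k,\qquad L=\lambda_k^\alpha,
$$
and assume that $k$ exceeds a threshold which does not depend on the $X_i$.

The letters $C,c$ denote positive constants independent of $k$ and of the $X_i$. The letter $K$ is reserved for constants depending only on $n,\alpha,b$. All of them may change from line to line, also between the hypotheses and the conclusion of a lemma. By Theorem \ref{A:DN}, $K^{-1}\lambda_k\leq\si\leq K\lambda_k$. Thus $L$ is deterministic and comparable to $\si^\alpha$, and $\si^C\leq e^L$.

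{\bf Step 2. Derivatives of high order.} Given at most $n$ vector fields $Z_l$ on $\Si$ and a word $I=(l_1,\dots,l_j)$, let $Z^I=Z_{l_1}\cdots Z_{l_j}$ and $|I|=j$. Let $Y_1,\dots,Y_n$ be one half of the tangential parts of the coordinate fields of $\R^n$. They are analytic, span the tangent bundle, and have length at most $1$ on every $\partial\Omega_f$.

\begin{lemma}\label{L:reg}
Let the $Z_l$ be smooth and of length at most $1$, and suppose that
\begin{equation}\label{type}
\|Z^I\iota_f\|_{C^q}\leq C_qM^{|I|}|I|!^s\qquad\text{for all $q\geq0$ and all $I$.}
\end{equation}
Fix $q\in\mathbb Z$ and $0<\delta\leq1$, and set $N_m(F)=\max_{|I|\leq m}R^{-|I|}\|Z^IF\|_q$. There are $R_0$ and $C$ such that the following holds for $m\geq1$, $R\geq\max\{R_0,4Mm^s\}$ and every distribution $F$ that is smooth near the supports of the $Z_l$.
\begin{itemize}
\item[(i)] If $0\leq(1+\delta)\lambda\leq R$, then $N_m(F)\leq C\|F\|_q+CN_m((\D-\lambda)F)$.
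\item[(ii)] If the fields are $Y_1,\dots,Y_n$, then $\|\D^mF\|_q\leq(KR)^mN_m(F)$.
\end{itemize}
The constants are uniform when the fields range over a bounded subset of $C^\infty$ on which \eqref{type} is uniform.
\end{lemma}

\begin{proof}
Regard $\D$ as a function $\D(\iota)$ of the embedding. For a diffeomorphism $\Psi$ of $\Si$ we have $\D(\iota\circ\Psi)=\Psi^*\D(\iota)(\Psi^*)^{-1}$. Differentiating along flows, we find that the iterated commutator of $\D$ with the letters of a word $J$ is
$$
\D_J=\sum d^p\D(\iota_f)[Z^{J_1}\iota_f,\dots,Z^{J_p}\iota_f],
$$
where the sum runs over the partitions of $J$ into nonempty subwords. By Theorem \ref{A:DN}(c), the $p$-th differential has norm at most $C^{p+1}p!$. If $j=|J|=j_1+\dots+j_p$ with all $j_l\geq1$, then $j_1!\cdots j_p!\leq j!/p!$. There are $2^{j-1}$ such decompositions of $j$, and $s>1$. Hence
\begin{equation}\label{faa}
\|\D_J\|_{H^{q+1}\to H^q}\leq M^jj!\sum_{j_1+\dots+j_p=j}C^{p+1}(j_1!\cdots j_p!)^{s-1}\leq C(2M)^jj!^s.
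\end{equation}
Put $m_*=(R/4M)^\alpha\geq m$. Then
$$
\sum_{j=1}^m\binom mj\frac{(2M)^jj!^s}{R^j}\leq\sum_{j=1}^m\Big(\frac{2Mmj^{s-1}}{R}\Big)^j\leq\sum_{j\geq1}2^{-j}\Big(\frac j{m_*}\Big)^{s-1},
$$
which tends to $0$ as $R\to\infty$. Since $Z^I\D=\sum_{J\subset I}\D_JZ^{I\setminus J}$, we obtain for $1\leq|I|\leq m$
\begin{equation}\label{comm}
R^{-|I|}\|[Z^I,\D]F\|_q\leq o(1)\max_{|I'|<|I|}R^{-|I'|}\|Z^{I'}F\|_{q+1}\qquad(R\to\infty).
\end{equation}

Let $[F]=\|F\|_{q+1}+C_*\|F\|_q$. If $C_*$ is large, Theorem \ref{A:DN}(a) gives
$$
\|Z_lF\|_q\leq[F],\qquad\|\D F\|_q\leq[F]\leq\|\D F\|_q+C\|F\|_q.
$$
Set $P=(\D-\lambda)F$ and $E_j=\max_{|I|\leq j}R^{-|I|}[Z^IF]$. For $|I|=j\geq1$,
$$
R^{-j}[Z^IF]\leq\Big(\frac{\lambda+C}{R}+o(1)\Big)E_{j-1}+N_m(P)\leq\frac{E_{j-1}}{1+\delta/2}+N_m(P).
$$
Hence $E_m\leq C[F]+CN_m(P)$. Now (i) follows from $[F]\leq CR\|F\|_q+\|P\|_q$ and $N_m(F)\leq\|F\|_q+R^{-1}E_m$.

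For the fields $Y_l$ we also have $[F]\leq K\max_l\|Y_lF\|_q+C\|F\|_q$. Together with \eqref{comm}, this gives $N_{j-1}(\D F)\leq KR\,N_j(F)$ for $1\leq j\leq m$, and (ii) follows.
\end{proof}

We claim that {\it \eqref{type} holds with $M=K$ for all fields of class $G^{s'}$ and length at most $1$}, uniformly on bounded subsets of that class. A function of class $G^{s'}$ satisfies
\begin{equation}\label{small}
\|Z^IF\|_{C^q}\leq C_qC^{|I|}|I|!^{s'}\leq C_{q,M}M^{|I|}|I|!^s\qquad\text{for every }M>0.
\end{equation}
This applies to $\iota_0$ and $\nu$. So Lemma \ref{L:reg}(i), for $f=0$ and the fields $Z_l/2$, yields
$$
\|Z^I\psi_j\|_{C^q}\leq C(1+\lambda_j)^C(K\lambda_j+K|I|^s)^{|I|}.
$$
The $h_i$ satisfy the same bound with $\mu_i$ in place of $\lambda_j$, by Leibniz's rule and
$$
\|Z^I\chi_p\|_{C^q}\leq C_qp\,\big(C|I|^{s'}\log(p+1)\big)^{|I|}\leq C_qp\,(p+|I|^s)^{|I|}.
$$
Since $\mu^me^{-b\mu^\alpha/2}\leq K^mm!^s$, the claim follows by summing the series for $f$.

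We say that a function $F$, which may depend on $k$, is {\it tame} on a set if there
$$
|Y^IF|\leq e^{KL}(K\si+K|I|^s)^{|I|}\qquad\text{for all }I.
$$
Normalised eigenfunctions with eigenvalue at most $\si+1$ are tame on $\Si$, by Lemma \ref{L:reg}(i). Sums, products and $Y_l$-derivatives of tame functions are tame. So are cutoffs rescaled to balls of radius $c/\log\si$. The central object of the proof is
$$
Q(F,G)=\nabla F\cdot\nabla G-(\si^2+\si H)FG.
$$
{\it It is tame wherever $F$ and $G$ are.} Indeed, $\nabla F\cdot\nabla G=\sum g^{ll'}Y_lF\,Y_{l'}G$, where the $g^{ll'}$ and $H$ are analytic functions of $y$ and of the $Y^I\iota_f$ with $|I|\leq2$. The computation \eqref{faa} applies to them and shows that they are tame.

Finally, let $h=\sum\hat h_j\psi_j$ be tame on $\Si$. Lemma \ref{L:reg}(ii), for $f=0$ and $m$ a large multiple of $L$, gives $\sum\lambda_j^{2m}\hat h_j^2\leq e^{KL}(K\si)^{2m}$, where the factor $e^{KL}$ does not depend on that multiple. Hence for each $K'$ there is $K$ such that, for every $p\geq K\si$,
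\begin{equation}\label{tail}
\Big\|\sum_{\lambda_j>p}\hat h_j\psi_j\Big\|_{C^{n+1}}\leq e^{-K'L}.
\end{equation}

{\bf Step 3. Level repulsion.} The operator $A=(dS_f/dS_0)^{1/2}\,\D\,(dS_f/dS_0)^{-1/2}$ is self-adjoint on the fixed space $L^2(dS_0)$, whose product we denote by $(\cdot,\cdot)$. It has domain $H^1$ and eigenvectors $\varphi_l=(dS_f/dS_0)^{1/2}\phi_l$. Write $\partial_i=\partial/\partial X_i$. For $l<l'$ let $\beta_{ill'}$ be the maximum of
$$
(\partial_iA\,\varphi_l,\varphi_{l'})^2+\big[(\partial_iA\,\varphi_{l'},\varphi_{l'})-(\partial_iA\,\varphi_l,\varphi_l)\big]^2
$$
over all orthonormal pairs of eigenvectors for $\si_l,\si_{l'}$. It is an upper semicontinuous, hence measurable, function of the $X_i$.

\begin{lemma}\label{L:rep}
Almost surely there is $\Theta<\infty$ such that, for all $i$ and all $l<l'$,
\begin{equation}\label{rep}
\beta_{ill'}\leq\Theta\,(1+\mu_i+l')^Ce^{\mu_i^\alpha}(\si_{l'}-\si_l)^{1/2}.
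\end{equation}
\end{lemma}

\begin{proof}
Freeze all variables except $t=X_i$, and let $P$ stand for any bound of the form $C(1+\mu_i+l')^C$. The family $A(t)$ is analytic, and $A',A''\colon H^1\to L^2$ have norm at most $P$. For $j\leq l'$, Ky Fan's principle gives
$$
S_j(t):=\si_0(t)+\dots+\si_j(t)=\min_{t_0}\sum_{j'\leq j}\big(A(t)\varphi_{j'}(t_0),\varphi_{j'}(t_0)\big).
$$
So $S_j-Pt^2$ is concave and $|S_j'|\leq P$. Hence $S_j'$ has total variation at most $P$. The same is then true of $g'$, where $g=\si_{l'}-\si_l$.

By Rellich's theorem \cite[Chapter VII]{Kato}, for $t$ outside a countable set the multiplicities of $\si_0,\dots,\si_{l'}$ are locally constant, and any orthonormal choice of their eigenvectors extends analytically. At such a point,
$$
\si_j''=(A''\varphi_j,\varphi_j)-2\sum_{j'}(\si_{j'}-\si_j)(\varphi_j',\varphi_{j'})^2.
$$
Sum over $j\leq l$. The terms with $j'\leq l$ cancel in pairs and the others have one sign, so $g\,(\varphi_l',\varphi_{l'})^2\leq P+|S_l''|$. As $(A'\varphi_l,\varphi_{l'})=-g\,(\varphi_l',\varphi_{l'})$, we get
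$$
\beta_{ill'}\leq g\,(P+|S_l''|)+g'^2\qquad\text{for almost every }t.
$$
Integration by parts gives $\int_{\{g\leq\epsilon\}}g'^2\,dt=\int g'\,d\min\{g,\epsilon\}\leq P\epsilon$. Therefore $\int_{\{g\leq\epsilon\}}\beta_{ill'}\,dt\leq P\epsilon$ for every $\epsilon>0$. In particular $\beta_{ill'}=0$ almost everywhere on $\{g=0\}$, and a dyadic decomposition shows that $\beta_{ill'}g^{-1/2}$ has expectation at most $P/a_i$. For large $C$ the sum
$$
\sum_{i,l,l'}(1+\mu_i+l')^{-C}a_i\,\beta_{ill'}(\si_{l'}-\si_l)^{-1/2}
$$
thus has finite expectation, and it is finite almost surely.
\end{proof}

Let $\G_k$ be the event that \eqref{rep} holds with $\Theta=k$. These events increase, and their union has probability one. {\it In Steps 4--6 we assume that $\G_k$ occurs.} Define
$$
\B_h(F,G)=\int_\Si h\,(\nu\cdot\nu_f)\,Q(F,G)\,dS_f.
$$
Suppose that $\si_l$ and $\si_{l'}$ are within $\epsilon\leq1$ of $\si$, and that $\mu_i\leq\si^2$. By Theorem \ref{A:Had}, $(\partial_iA\,\varphi_l,\varphi_{l'})=\B_{h_i}(\phi_l,\phi_{l'})+O(\si^C\epsilon)$. So for $l\neq l'$,
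\begin{equation}\label{rigid}
|\B_{h_i}(\phi_l,\phi_{l'})|+|\B_{h_i}(\phi_l,\phi_l)-\B_{h_i}(\phi_{l'},\phi_{l'})|\leq\si^Ce^{\mu_i^\alpha}\epsilon^{1/4}.
\end{equation}

{\bf Step 4. A ball on which all the nearby eigenfunctions are large.} Fix exponents $1-\alpha<\gamma<\gamma'<1/(1+\alpha)$, and set
$$
r=\si^{-\gamma},\qquad m_0=\lceil\si^{\alpha/(1+\alpha)}\rceil,\qquad\rho=\frac{r_0}{6\log\si}.
$$
In case (A) the constant $r_0$ is chosen in the next proof. Let $E$ be the span of the eigenfunctions with $|\si_l-\si|\leq e^{-m_0}$. Its dimension is at most $\si^C$.

\begin{lemma}\label{L:ball}
For every $x\in\Si$ there is $z\in\Si$ such that
\begin{equation}\label{z}
|z-x|\geq r_0,\qquad\chi_p=1\text{ on }B(z,\rho)\text{ for all }p\leq\si^2,
\end{equation}
and $\sup_{B(z,r)}|\Phi|\geq\si^{-C}\|\Phi\|_0$ for all $\Phi\in E$.
\end{lemma}

\begin{proof}
We use a deformation field $V=V_T+V_n\nu_f$, with $V_T$ tangent, such that
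\begin{equation}\label{V}
\begin{gathered}
dV(v)\cdot d\iota_f(v)\geq|v|^2\ \text{ for all tangent }v,\qquad\|V\|_{C^q}\leq C_q(\log\si)^{q+1},\\
\text{and every }z\in\operatorname{supp}V_n\text{ satisfies \eqref{z}.}
\end{gathered}
\end{equation}
In case (A) let $w=\iota_f-\iota_f(x)$ and $V=2w-2\zeta\,(w\cdot\nu_f)\nu_f$, where $0\leq\zeta\leq1$ equals $1$ on $B(x,r_0)$ and vanishes outside $B(x,2r_0)$. Since $|w\cdot\nu_f|\leq Cr_0^2$ on the latter ball, \eqref{V} holds once $r_0$ is small. Case (B) is treated in Section \ref{sec:2}.

Let $\dot A$ be the derivative of $A$ along $\iota_f+tV$. It is a first order operator, linear in $V$, with principal symbol $\partial_t|\xi|\leq-|\xi|$. By Theorem \ref{A:Had} and the sharp G\aa rding inequality \cite[Theorem 18.1.14]{Hor}, for some fixed $q$,
$$
\int V_n\,Q(\phi,\phi)\,dS_f=(\dot A\varphi_k,\varphi_k)\leq-\si+C(1+\|V\|_{C^q})\leq-\frac\si2.
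$$
Split $V_n/(\nu\cdot\nu_f)$ into $O(r^{-d})$ pieces by a partition of unity at scale $r$. We find $z\in\operatorname{supp}V_n$ and a function $\theta$ supported in $B(z,r)$ with
$$
\|\theta\|_{C^q}\leq C_q\si^{\gamma q}\log\si\quad\text{for all }q,\qquad|\B_\theta(\phi,\phi)|\geq\si^{-n}.
$$

Let $p=\lceil\si^{\gamma'}\rceil$. As $\theta=\chi_p\theta$ and $\gamma'>\gamma$, the function $\theta$ differs from $\sum_{\lambda_j\leq p}\hat\theta_j\chi_p\psi_j$ by $O(\si^{-\infty})$ in $L^2$. Apply \eqref{rigid} to each term, with $\epsilon=e^{-m_0}$, and note that $p^\alpha=o(m_0)$. For every $\Phi\in E$ of norm one we obtain
$$
\B_\theta(\Phi,\Phi)=\B_\theta(\phi,\phi)+O(\si^{-\infty}).
$$
On the other hand, an integration by parts gives $|\B_\theta(\Phi,\Phi)|\leq\si^C\sup_{B(z,r)}|\Phi|$.
\end{proof}

{\bf Step 5. The random series detects products.} The next lemma does not require $F$ or $G$ to satisfy any equation.

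\begin{lemma}\label{L:det}
Let $z$ be as in Lemma \ref{L:ball}. Let $F$ be tame on $\Si$, and let $G$ be a distribution which is tame on $B(z,\rho)$ and satisfies $\|G\|_{-n}\leq e^{KL}$. If
$$
\sup_{B(z,r)}|F|\geq\si^{-C}\qquad\text{and}\qquad\sup_{B(z,r)}|G|\geq\si^{-C},
$$
then $|\B_{h_i}(F,G)|\geq e^{-KL}$ for some $i$ with $\mu_i\leq K\si$.
\end{lemma}

\begin{proof}
We first bound $FG$ from below. Use the coordinates $v\mapsto\exp(\sum v_lY_l)z$, where $v\in T_z\Si\subset\R^n$ and $|v|\leq4r$. Their image contains $B(z,r)$ and lies in $B(z,\rho/4)$. Let $m=\lceil L\rceil$. Taylor's formula along rays shows that $F$ and $G$ differ from polynomials of degree less than $m$ by at most
$$
e^{KL}(K\si r/m)^m\leq e^{KL}\si^{-cL},
$$
because $\gamma>1-\alpha$. By Theorem \ref{A:poly}(a), the product of these polynomials has supremum at least $K^{-m}\si^{-C}$. So $|FG|(z')\geq e^{-KL}$ at some $z'\in B(z,\rho/4)$.

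Next we pass from $FG$ to $Q=Q(F,G)$. Let $w(y)=e^{-\si|y-z'|^2}$. Since $\si\rho^2/L\to\infty$, the maximum of $w|FG|$ over the closure of $B(z',\rho/4)$ is attained at an interior point. There $|FG|\geq e^{-KL}$, $|\nabla\log w|\leq\si$ and
$$
F\nabla G+G\nabla F+FG\,\nabla\log w=0.
$$
Taking the scalar product with $\nabla F$, we find
$$
FQ=-G\big(|\nabla F|^2+F\,\nabla F\cdot\nabla\log w+(\si^2+\si H)F^2\big).
$$
The bracket is at least $\si^2F^2/2$. Thus $|Q|\geq\si^2|FG|/2\geq e^{-KL}$ at a point of $B(z,\rho/2)$.

Let $h=\zeta Q$, where $\zeta\geq0$ is a cutoff supported in $B(z,\rho)$ and equal to $1$ on $B(z,3\rho/4)$. Then $h$ is tame on $\Si$. Since $|\nabla Q|\leq e^{KL}$ on $B(z,\rho)$,
$$
\B_h(F,G)\geq\tfrac12\int\zeta Q^2\,dS_f\geq e^{-KL}.
$$
The functional $h\mapsto\B_h(F,G)$ has norm at most $e^{KL}$ on $C^{n+1}$. By \eqref{tail} and \eqref{z}, at the cost of halving the lower bound we can replace $h=\chi_ph$ by $\sum_{\lambda_j\leq p}\hat h_j\chi_p\psi_j$, for an integer $p\leq K\si$. This sum has at most $\si^C$ terms, with $|\hat h_j|\leq e^{KL}$, and each $\chi_p\psi_j$ is one of the $h_i$.
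\end{proof}

As a first consequence we obtain a spectral gap:
\begin{equation}\label{gap}
|\si_l-\si|\geq e^{-KL}\qquad\text{for all }l\neq k.
\end{equation}
Indeed, let $\epsilon=|\si_l-\si|$. We may assume that $\epsilon\leq e^{-m_0}$, so that $\phi_l\in E$. Lemmas \ref{L:ball} and \ref{L:det}, with $F=\phi$ and $G=\phi_l$, together with \eqref{rigid} give $e^{-KL}\leq\si^Ce^{(K\si)^\alpha}\epsilon^{1/4}$. In particular $\si$ is simple, and $\phi$ is locally a smooth function of each $X_i$.

{\bf Step 6. A nearly singular zero can be moved.}

\begin{lemma}\label{L:move}
There is $K_1=K_1(n,\alpha,b)$ such that, if $|\phi(x)|+|\nabla\phi(x)|\leq e^{-2K_1L}$, then $|\partial_i\phi(x)|\geq e^{-K_1L}$ for some $i$ with $\mu_i\leq K_1\lambda_k$.
\end{lemma}

\begin{proof}
Assume for the moment only that $|\phi(x)|\leq e^{-L}$, and let $z$ be given by Lemma \ref{L:ball}. Consider the Green function
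$$
G=\sum_{l\neq k}\frac{\phi_l(x)}{\si_l-\si}\,\phi_l,\qquad(\D-\si)G=\delta_x-\phi(x)\phi.
$$
By \eqref{gap}, $\|G\|_{-n}\leq e^{KL}$. Take $Z_l=\zeta Y_l$, where $0\leq\zeta\leq1$ vanishes near $x$ and equals $1$ outside $B(x,r_0/4)$. These fields annihilate $\delta_x$. Lemma \ref{L:reg}(i) with $q=-n$, applied to $\phi$ and then to $G$, and Sobolev's inequality show that $G$ is tame outside $B(x,r_0/2)$.

We claim that
\begin{equation}\label{Glow}
\sup_{B(z,r)}|G|\geq c\si^{-2}.
\end{equation}
We may assume that this supremum is at most $1$. Write $G=G_E+G^\perp$, where $G_E$ is the orthogonal projection on $E$. By the definition of $E$ we have $\|G^\perp\|_{-n}\leq Ce^{m_0}$. The distribution $(\D-\si)G^\perp-\delta_x$ is an element of $E$ of norm at most $\si^C$. So Lemma \ref{L:reg}(i), with a fixed $m$, gives $\sup_{B(z,r)}|G^\perp|\leq\si^Ce^{m_0}$. The same bound follows for $G_E$ on $B(z,r)$, and Lemma \ref{L:ball} turns it into a bound for $\|G_E\|_0$. Hence
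\begin{equation}\label{Gup}
\|G\|_{-n}\leq\si^Ce^{m_0}.
\end{equation}

By Theorem \ref{A:cut} there is a smooth $\kappa\geq0$ supported in $B(z,r)$, with integral one and $\|Y^I\kappa\|_n\leq\si^C(Cm_0/r)^{|I|}$ for $|I|\leq m_0$. Our choice of exponents makes both $m_0/r$ and $m_0^s$ smaller than $\si^{1-c}$. So Lemma \ref{L:reg}(ii) gives
\begin{equation}\label{powers}
\si^{-j}\|\D^j\kappa\|_n\leq\si^{C-cj},\qquad0\leq j\leq m_0,
\end{equation}
with $C,c$ independent of $j$. Set $W=-\sum_{j<m_0}\si^{-j-1}\D^j\kappa$. Then $\kappa=(\D-\si)W+\si^{-m_0}\D^{m_0}\kappa$, and therefore
$$
\langle G,\kappa\rangle=W(x)-\phi(x)\langle\phi,W\rangle+\si^{-m_0}\langle G,\D^{m_0}\kappa\rangle=W(x)+O(\si^{-\infty}),
$$
by \eqref{Gup} and \eqref{powers}. The point $x$ is at distance at least $r_0/2$ from the support of $\kappa$. Thus $\kappa(x)=0$, and $\D\kappa(x)\leq-c$ by Theorem \ref{A:DN}(b). Moreover $|\D^j\kappa(x)|\leq C_j$ for each fixed $j$, since the kernel of $\D^j$ is smooth off the diagonal. By \eqref{powers}, the terms of $W(x)$ beyond a fixed index add up to $O(\si^{-3})$. So $W(x)\geq c\si^{-2}$, which proves \eqref{Glow}.

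Lemma \ref{L:det} now provides an index with $\mu_i\leq K\si$ and $|\B_{h_i}(\phi,G)|\geq e^{-KL}$. Let $V=h_i\nu$. Differentiate the weak form of $\D\phi=\si\phi$ with respect to $X_i$, and test it against $G$, which is orthogonal to $\phi$. Theorem \ref{A:Had} gives
$$
\big\langle\partial_i\phi-\si V_n\phi-V_T\phi,\ \delta_x-\phi(x)\phi\big\rangle=-\B_{h_i}(\phi,G).
$$
The normalisation of $\phi$ implies $|\langle\partial_i\phi,\phi\rangle|\leq\si^C$. Hence
$$
|\partial_i\phi(x)+\B_{h_i}(\phi,G)|\leq\si^C\big(|\phi(x)|+|\nabla\phi(x)|\big),
$$
and the lemma follows by taking $K_1$ large.
\end{proof}

{\bf Step 7. Nearly singular zeros do not occur.}

\begin{proposition}\label{P:nondeg}
There is $K_2=K_2(n,\alpha,b)$ such that, almost surely, for all large $k$ the eigenvalue $\si_k$ is simple and
$$
|\phi_k|+|\nabla\phi_k|\geq\tau:=e^{-K_2L}\qquad\text{on }\Si.
$$
\end{proposition}

\begin{proof}
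Let $v=e^{-K_1L}$, and take $K_2\geq2K_1$. For $\mu_i\leq K_1\lambda_k$, let $\mathcal S_{k,i}$ be the closed event that \eqref{gap} holds and some point $x$ satisfies
$$
|\phi(x)|+|\nabla\phi(x)|\leq\tau,\qquad|\partial_i\phi(x)|\geq v.
$$
Freeze all variables except $t=X_i$. Cover $\Si\times[-a_i,a_i]$ by $O(\delta^{-n})$ coordinate boxes of side at most $\delta=\tau^{1/2n}$. Consider a box whose $t$-interval meets $\mathcal S_{k,i}$. The nearby eigenvalues have Lipschitz constant at most $\si^C$ in $t$. So, if $K_2$ is large, the gap stays above $e^{-KL}$ on this interval. Differentiating the Riesz projection, we see that $\phi$ has $C^{4n+1}$ norm at most $e^{KL}$ as a function of $(x,t)$, with $K$ independent of $K_2$. Its Taylor polynomial of degree $4n$ therefore approximates it in $C^1$ on the box with error $e^{KL}\delta^{4n}\leq\tau$.

By Theorem \ref{A:poly}(b), each box contributes a set of parameters $t$ of measure at most $C\tau/v$. Since $a_i\geq e^{-KL}$, for $K_2$ large we get
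$$
\mathbb P(\mathcal S_{k,i})\leq\frac{C\delta^{-n}\tau}{a_iv}\leq e^{KL}\tau^{1/2}\leq e^{-L}.
$$
These bounds are summable over $i$ and $k$. By the Borel--Cantelli lemma, almost surely for all large $k$ the event $\G_k$ occurs and no $\mathcal S_{k,i}$ does. We conclude by \eqref{gap} and Lemma \ref{L:move}.
\end{proof}

{\bf Step 8. Counting.} Fix $f$ for which the conclusion of Proposition \ref{P:nondeg} holds, and fix a small $\delta>0$. By Vitali's covering theorem there are finitely many analytic coordinate cubes $U$ with the following properties. Near $\overline U$ the metric of $\partial\Omega_f$ is $(1+\delta)$-bi-Lipschitz to the Euclidean one. Slightly smaller concentric cubes $U'$ cover $\Si$. The side lengths $\ell_U$ satisfy
\begin{equation}\label{cubes}
\sum_U\ell_U^d\leq(1+K\delta)|\partial\Omega_f|.
\end{equation}
For each $U$ take a cutoff $\zeta_U$ supported in $U$ and equal to $1$ on $U'$. Regard $F_U=\zeta_U\phi$ as a function on the torus $(\R/\ell_U\mathbb Z)^d$.

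Apply Lemma \ref{L:reg}(i) to the single field $Z=(1+\delta)^{-1}\zeta\,\partial_v$, where $v$ is a coordinate direction and $\zeta$ is a cutoff equal to $1$ on $U$. With $m=\lceil5K_2L\rceil$, Leibniz's rule gives $|\partial_v^mF_U|\leq\si^C(K\si)^m$. So the Fourier coefficients satisfy $|\hat F_U(\xi)|\leq\si^C(K\si/|\xi|)^m$. It follows that there is a real trigonometric polynomial $T_U$, with frequencies $|\xi|\leq\Lambda_U$, such that
\begin{equation}\label{approx}
\|F_U-T_U\|_{C^1}\leq\tau^4,\qquad\Lambda_U=K\si.
\end{equation}
After a small change of its coefficients we may assume that $T_U$ is a Morse function.

Let $c_j$ be the number of its critical points of index $j$, and let $\omega_d$ be the volume of the unit ball of $\R^d$. By Theorem \ref{A:poly}(c), $\sum c_j\leq d!\,\omega_d(\ell_U\Lambda_U/2\pi)^d$. If $d=2$, then $c_0+c_2=c_1$. If $d\geq3$, the Morse inequalities give $c_0\leq c_1+1$ and $c_d\leq c_{d-1}+1$. In both cases $T_U$ has at most $1+\frac12\sum c_j$ local extrema.

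In each nodal domain of $\phi$ choose a point where $|\phi|$ is maximal. It is a critical point, so $|\phi|\geq\tau$ there by Proposition \ref{P:nondeg}. If it lies in $U'$, the component of $\{|T_U|>\tau/2\}$ that contains it does not meet $\{F_U=0\}$. This component therefore lies in the given nodal domain, and it contains a local extremum of $T_U$. We have proved that
\begin{equation}\label{count}
\#\phi_k\leq\sum_U\Big(1+\frac{d!}2\,\omega_d\Big(\frac{\ell_U\Lambda_U}{2\pi}\Big)^d\Big).
\end{equation}
By \eqref{cubes}, \eqref{approx} and Weyl's law \eqref{weyl}, we obtain $\limsup\#\phi_k/k\leq K$.

It remains to estimate the nodal measure. Put $\epsilon=\tau^3$. On $\{|\phi|\leq\epsilon\}$ we have $|\nabla\phi|\geq\tau/2$, and the field $\nabla\phi/|\nabla\phi|^2$ has derivative at most $\si^C\tau^{-2}$. Its flow therefore maps $\{\phi=0\}$ onto $\{\phi=t\}$, $|t|\leq\epsilon$, with distortion $1+o(1)$. By the coarea formula and \eqref{approx},
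$$
\mathcal H^{d-1}(\phi^{-1}(0))\leq\frac1\epsilon\int_{\{|\phi|<\epsilon\}}|\nabla\phi|\leq\frac K\epsilon\sum_U\int_{\{|T_U|<2\epsilon\}}|\nabla T_U|.
$$
On a circle parallel to a coordinate axis, $T_U$ has at most $K\ell_U\Lambda_U$ intervals of monotonicity. Each of them contributes at most $4\epsilon$ to the integral of the corresponding partial derivative. The right-hand side is thus at most $K\sum_U\ell_U^d\Lambda_U\leq K\si|\partial\Omega_f|$. Theorem \ref{T1} is proved. \qed

\section{Proof of Theorem \ref{T2}}\label{sec:2}

Analytic domains are dense in the $C^\infty$ topology, so we may assume that $\Omega$ is analytic and strictly convex. We use the series (B), with $\alpha=\frac12$ for instance. It tends to $0$ in $C^\infty$ as $\eta\to0$. Hence it is enough to prove that, for small $\eta$, the required bound holds almost surely.

{\bf Step 1. The deformation field.} We must construct $V$ as in \eqref{V}. This is the only place where convexity matters. Once $r_0$ is chosen, we take $\eta$ so small that every $f$ lies in a fixed $C^2$ neighbourhood of $0$ in which the second fundamental form satisfies $\mathrm{II}(v,v)\geq c|v|^2$.

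Given $x$, choose $t_l\in\{0,4r_0\}$ so that the coordinate $x_l$ is at distance at least $2r_0$ from $t_l+8r_0\mathbb Z$. For $\epsilon>0$ let $S_\epsilon$ be the set of $y\in\Si$ such that, for some $l$, the coordinate $y_l$ is within $\epsilon$ of $t_l+8r_0\mathbb Z$. On $S_{2\rho}$ the product of sines that defines $\chi_p$ has modulus at most $2\rho/r_0=1/(3\log\si)$. So every point of $S_\rho$ satisfies \eqref{z}.

Let $\xi_l$ be a smoothed sawtooth function of period $8r_0$, with $|\xi_l|\leq8r_0$ and $|\xi_l^{(q)}|\leq C_q\rho^{-q}$, such that $\xi_l'=1$ at distance at least $\rho/2$ from $t_l+8r_0\mathbb Z$. Put
$$
V_T=8\sum_{l=1}^n\xi_l(y_l)\nabla y_l,\qquad V_n=C'\rho^{-1}\zeta,
$$
where $\zeta\geq0$ is a cutoff at scale $\rho$, equal to $1$ on $S_{\rho/2}$ and supported in $S_\rho$. Then
$$
dV(v)\cdot d\iota_f(v)=8\sum_l\xi_l'\,dy_l(v)^2+8\sum_l\xi_l\,\nabla^2y_l(v,v)+V_n\,\mathrm{II}(v,v).
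$$
We have $\sum dy_l(v)^2\geq|v|^2/4$. So outside $S_{\rho/2}$ the expression above is at least $(2-Cr_0)|v|^2$, with $C$ depending only on $\Omega$. We fix $r_0$ so that $Cr_0\leq1$. On $S_{\rho/2}$ the first two sums are at least $-C\rho^{-1}|v|^2$, and the last term compensates for them if $C'$ is large. This proves \eqref{V}. Consequently, Proposition \ref{P:nondeg} and the estimates \eqref{approx} and \eqref{count} hold in case (B).

{\bf Step 2. The sharp frequency.} Let $\Gamma$ be the set of points of $\Si$ having some coordinate in $4r_0\mathbb Z$. It is compact and has area zero. On a compact subset of $\Si\setminus\Gamma$ only finitely many $\chi_p$ are nonzero, and the $\psi_j$ are analytic. Hence $f$ is of class $G^{s'}$ on $\Si\setminus\Gamma$.

Choose the cubes of Step 8 so that those whose closure meets $\Gamma$ satisfy $\sum\ell_U^d\leq\delta$. For them we keep $\Lambda_U=K\si$, where $K$ does not depend on $\delta$.

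Let $U$ be any other cube. Take $Z=(1+\delta)^{-1}\zeta\,\partial_v$ as before, where now $v$ is any unit vector and the support of $\zeta$ avoids $\Gamma$. By \eqref{small}, condition \eqref{type} holds for {\it every} $M>0$. Let $m=\lceil10K_2L/\delta\rceil$, and fix $M$ so small that $4Mm^s\leq\si$ for large $k$. Lemma \ref{L:reg}(i) then applies with $R=(1+\delta)\si$. Since $m^{s'}=o(\si)$, Leibniz's rule gives
$$
|\partial_v^mF_U|\leq\si^C\big((1+\delta)^2\si+Cm^{s'}\big)^m\leq\si^C\big((1+\delta)^3\si\big)^m.
$$
Using a sufficiently dense finite set of directions $v$, we deduce that
$$
|\hat F_U(\xi)|\leq\si^C\big((1+\delta)^4\si/|\xi|\big)^m.
$$
As $(1+\delta)^{-m}\leq\tau^5$, the approximation \eqref{approx} holds with $\Lambda_U=(1+\delta)^5\si$.

We insert these values in \eqref{count}, and use \eqref{cubes} and \eqref{weyl}. The result is
$$
\limsup_{k\to\infty}\frac{\#\phi_k}k\leq\frac{d!}2\Big((1+\delta)^{5d}(1+K\delta)+\frac{K\delta}{|\partial\Omega_f|}\Big).
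$$
Letting $\delta\to0$ finishes the proof. \qed

\subsection{Remark: what is not proved}
Our method gives no information on the exceptional null set of domains. It yields the constant $1$ only for $n=3$ and for the series (B). For the series \eqref{series} we only obtain $K_0$, because the modes that remove the nearly singular zeros also enlarge the frequency of $\phi_k$ all over the boundary. We do not obtain the strict inequality of Pleijel type proposed in \cite[Conjecture 1.7]{HS}.

\appendix

\section{Known results on the Dirichlet-to-Neumann map and on polynomials}\label{app}

We begin with the structure of $\D(\iota)$, the Dirichlet-to-Neumann map of the domain bounded by an embedding $\iota$ that is $C^1$-close to $\iota_0$, pulled back to $\Si$. All bounds are uniform on compact sets of smooth embeddings.

\begin{theorem}\label{A:DN}
\begin{itemize}
\item[(a)] $\D(\iota)$ is a classical pseudodifferential operator, depending smoothly on $\iota$, and $\D-(1-\Delta)^{1/2}$ has order zero. In particular, the eigenvalues of these two operators differ by $O(1)$, and
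\begin{equation}\label{weyl}
k\sim\omega_d\,|\iota(\Si)|\,(\si_k/2\pi)^d.
\end{equation}
\item[(b)] The kernel of $\D$ is smooth and strictly negative off the diagonal.
\item[(c)] For each $q\in\mathbb Z$ there is $q'$ such that $\iota\mapsto\D(\iota)$ is real-analytic from the $C^{q'}$ embeddings to the bounded operators $H^{q+1}\to H^q$.
\end{itemize}
\end{theorem}

For (a) see \cite{LU,GP}. Part (b) is Hopf's lemma applied to the Poisson kernel. Part (c) is classical, see \cite{CM}. To verify it, extend $\iota$ to a diffeomorphism of $\overline\Omega$ by means of a linear extension operator. The coefficients of the pulled-back Laplacian are then analytic in $\iota$, and so is the solution operator of the Dirichlet problem. This gives the statement in Sobolev spaces of large index, and duality and interpolation give the others.

Next we recall Hadamard's formula; see \cite[Chapter 5]{HP} for shape derivatives in general.

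\begin{theorem}\label{A:Had}
Let $\iota_t=\iota+tV$, where $V$ has tangential part $V_T$ and normal component $V_n$. For smooth functions $F,G$ on $\Si$ and $\si\in\R$,
\begin{multline*}
\frac d{dt}\Big|_{t=0}\int(\D(\iota_t)F-\si F)\,G\,dS_t=\int V_n\big(\nabla F\cdot\nabla G-\D F\,\D G-\si HFG\big)\,dS\\
-\langle V_TF,(\D-\si)G\rangle-\langle V_TG,(\D-\si)F\rangle.
\end{multline*}
\end{theorem}

This follows by differentiating the Dirichlet integral of the harmonic extensions, whose shape derivatives have boundary values $-V_TF-V_n\D F$ and $-V_TG-V_n\D G$. By continuity the formula extends to distributions $G$. If $F=\phi_l$, $G=\phi_{l'}$ and $\si=(\si_l+\si_{l'})/2$, the left-hand side equals $(\dot A\varphi_l,\varphi_{l'})$.

The following cutoffs are constructed in \cite[Theorem 1.4.2]{Hor}.

\begin{theorem}\label{A:cut}
For each $m\geq1$ there is a smooth function $0\leq\kappa_m\leq1$, supported in the unit ball of $\R^n$ and equal to $1$ on the ball of radius $\frac12$, such that $|\partial^\beta\kappa_m|\leq(Cm)^{|\beta|}$ for $|\beta|\leq m$. Consequently $|Y^I\kappa_m((\cdot-z)/r)|\leq(Cm/r)^{|I|}$ for $|I|\leq m$ and $r\leq1$.
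\end{theorem}

Finally, we need three facts about polynomials.

\begin{theorem}\label{A:poly}
\begin{itemize}
\item[(a)] If $P_1,P_2$ have degree at most $m$, then $\sup|P_1P_2|\geq C_d^{-m}\sup|P_1|\sup|P_2|$ on every ball of $\R^d$.
\item[(b)] Let $P(x,t)$ have degree at most $N$ on a box of $\R^d\times\R$ with sides at most $1$. The set of $t$ for which some $x$ satisfies $|P|+|\nabla_xP|\leq\tau$ and $|\partial_tP|\geq v$ has measure at most $C_{d,N}\tau/v$.
\item[(c)] A trigonometric polynomial on $(\R/\ell\mathbb Z)^d$ with frequencies $|\xi|\leq\Lambda$ has at most $d!\,\omega_d(\ell\Lambda/2\pi)^d$ nondegenerate critical points.
\end{itemize}
\end{theorem}

Part (a) follows from the Remez inequality \cite{BG}, by which each factor exceeds $C_d^{-m}$ times its supremum on more than half of the ball.

Part (b) is a simple case of Yomdin's argument \cite{Yom}. By semialgebraic choice and cell decomposition in families \cite{vdD}, the set in question consists of at most $C_{d,N}$ points and intervals. On each interval one can choose $x=x(t)$ of class $C^1$ so that $P(x(t),t)$ and the coordinates of $x(t)$ are monotone. Integrating $\partial_tP=\frac d{dt}P(x(t),t)-\nabla_xP\cdot x'(t)$ shows that the interval has length at most $(2+d)\tau/v$.

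Part (c) is the Bernstein--Kushnirenko bound \cite{Ber,Kou}. It states that $d$ Laurent polynomials with exponents in a convex body of $\R^d$ have at most $d!$ times its volume isolated common zeros in $(\mathbb C\setminus\{0\})^d$.

\end{document}
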